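\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,hyperfootnotes=false,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ce}{c_{\mathrm E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks

\title{A Short Proof that Esseen's Constant is Eventually Valid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Cheng showed that the iid Berry--Esseen inequality holds with Esseen's constant $0.4097\ldots$, for all summand distributions, once $n\ge2\lceil\exp(10^{17})\rceil$. We give a short Fourier proof of their theorem, which lowers the threshold to $n\ge10^{16}$.
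\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 60F05; Secondary 60E10, 60E15.}
\endgroup

\noindent\textbf{Keywords:} Berry--Esseen inequality; Esseen constant; Prawitz smoothing inequality; Two-point distributions; Zolotarev distance.

\section{Introduction}\label{sec:introduction}

Consider independent copies $X_1,X_2,\ldots$ of a real random variable $X$ with $\EE X=0$, $\EE X^2=1$ and $\beta=\EE|X|^3<\infty$. Put $S_n=X_1+\cdots+X_n$, and let $\Phi$ be the standard normal distribution function. Berry~\cite{Berry1941} and Esseen~\cite{Esseen1942} found an absolute constant $C$ such that
\begin{equation}\label{eq:berry-esseen}
 \Delta_n:=\sup_{z\in\R}\bigl|\PP\{S_n\le z\sqrt n\}-\Phi(z)\bigr|\le C\frac{\beta}{\sqrt n}.
\end{equation}
A two-point example of Esseen~\cite{Esseen1956} shows that, even for large $n$, one cannot take $C$ smaller than
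\[
 \ce=\frac{3+\sqrt{10}}{6\sqrt{2\pi}}=0.40973\ldots.
\]
Zolotarev conjectured that $C=\ce$ works for every $n$~\cite{Zolotarev1967}.

The asymptotic form of \eqref{eq:berry-esseen} was studied by Prawitz~\cite{Prawitz1975}, Bentkus~\cite{Bentkus1994} and Chistyakov~\cite{Chistyakov}. This line of work led to Shevtsova's bound $\Delta_n\le\ce\beta/\sqrt n+3\beta^2/n$~\cite[Corollary~4.18]{Shevtsova2012}. Schulz~\cite{Schulz2016} settled the conjecture for two-point laws. He and Cheng~\cite[Theorem~1.1]{HeCheng2026} recently proved it for all laws when $n\ge2\lceil\exp(10^{17})\rceil$. We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $X$ have mean zero, variance one and finite third absolute moment $\beta$. For every integer $n\ge10^{16}$,
\[
 \sup_{z\in\R}\left|\PP\left\{\frac{X_1+\cdots+X_n}{\sqrt n}\le z\right\}-\Phi(z)\right|
 \le\ce\frac{\beta}{\sqrt n}-\frac1{100\,n^{3/2}}.
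\]
\end{theorem}

The constants were chosen so that the arithmetic can be checked by hand. The theorem does not decide the conjecture for smaller $n$.

The proof in~\cite{HeCheng2026} is variational. It selects extremal counterexamples, confines their supports to two small clusters, treats such laws in two variance regimes, and invokes Schulz's theorem. A second, quantitative argument then supplies the threshold. The proof below needs none of these steps. It consists of one inequality comparing $X$ with a two-point variable, one application of a smoothing inequality, and one Taylor expansion. It quotes two results: Prawitz's smoothing inequality, and a bound of Korolev and Shevtsova that is used only to discard the laws with $\beta>2$.

\section{Proof Sketch}\label{sec:sketch}

We bound $\PP\{S_n\le z\sqrt n\}-\Phi(z)$ from above by a Fourier integral and evaluate that integral through order $n^{-3/2}$.

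\subsection{Passing to a two-point law}

\textbf{Every law can be replaced by a two-point law, at a cost that its excess third moment more than repays.}
Let $Y$ be the standardized two-point variable with $\EE Y_+^2=\EE X_+^2$, and let $h$ be the distance between its atoms. The excess $\delta=\EE|X|^3-\EE|Y|^3$ is nonnegative, and the two characteristic functions differ by at most $\delta|t|^3/6$. No closeness of $X$ to a lattice law is assumed.

\subsection{Cancelling the term of order $1/n$}

\textbf{With the smoothing cutoff $T=2\pi/(h+\delta)$, the two ends of the Fourier integral cancel at order $1/n$ when $z=0$.}
On $[0,T]$, the characteristic function of $X$ can have modulus near one only near $0$ and $T$. The frequencies near $T$ contribute at most $1/(nT^2)+o(n^{-3/2})$. At $z=0$, the term of order $1/n$ coming from the frequencies near $0$ is exactly $-1/(nT^2)$.

\subsection{Determining the sign of what remains}

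\textbf{Either the term of order $n^{-1/2}$ has a fixed deficit, or the next terms have a negative sum.}
The deficit is small only if $\delta$ and $z$ are small and $Y$ is close to Esseen's example. In that case, the excess over $\ce\beta/\sqrt n$ is at most $n^{-1/2}$ times a negative definite quadratic form in $|z|$ and $n^{-1/2}$.

\medskip
Section~\ref{sec:notation} states the quoted results. Section~\ref{sec:two-point} constructs $Y$, Section~\ref{sec:smoothing} applies the smoothing inequality, and Section~\ref{sec:expansion} expands the resulting integral. Section~\ref{sec:completion} proves Theorem~\ref{thm:main}.

\section{Notation and related works}\label{sec:notation}

\subsection{Notation}

Let $\phi=\Phi'$ and $\phi_0=\phi(0)=0.3989\ldots$, so that $\ce=(3+\sqrt{10})\phi_0/6$. We set $x_\pm=\max(\pm x,0)$ and $f(t)=\EE e^{itX}$. Throughout, $n\ge10^{16}$ and
\[
 \eps=n^{-1/2}\le10^{-8},\qquad \tau=n^{-1/3}<10^{-5}.
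\]

\subsection{Classical bounds}

Korolev and Shevtsova~\cite[Theorem~1]{KorolevShevtsova2012} proved an estimate which, with its constants rounded up, reads
\begin{equation}\label{eq:structural}
 \Delta_n\le\frac{0.336\,(\beta+0.43)}{\sqrt n}.
\end{equation}
It holds for every $n\ge1$ and every $X$ as in Theorem~\ref{thm:main}. For $\beta\ge2$, its right side is at most $0.4083\,\beta\eps\le\ce\beta\eps-0.002\,\eps$, and the theorem follows. \emph{From now on we assume $\beta\le2$.}

Define
\begin{equation}\label{eq:kernel}
 k(u)=(1-u)\pi u(\cot\pi u-i)+u=1+(1-u)(\pi u\cot\pi u-1-i\pi u).
\end{equation}
This function is holomorphic in the disc $|u|<1$. Prawitz's inequality~\cite[(1a), (1b)]{Prawitz1972} states that, for every real random variable $S$, every $x\in\R$ and every $T>0$,
\begin{equation}\label{eq:prawitz}
 \PP\{S\le x\}\le\frac12-\frac1\pi\int_0^T\im\bigl[e^{-itx}k(t/T)\,\EE e^{itS}\bigr]\frac{dt}t.
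\end{equation}
It is restated in~\cite[Section~2]{Pinelis2013} as a principal value integral over $[-T,T]$; pairing $t$ with $-t$ gives \eqref{eq:prawitz}. It is also the Fourier form of Beurling's majorant of the sign function; see Vaaler~\cite{Vaaler1985}.

\subsection{Sources of the method}

The proof of \eqref{eq:structural} is computer-assisted. A bound of the same kind provides the moment cutoff in~\cite{Schulz2016,HeCheng2026}. He and Cheng also compare $X$ with a two-point law, which they form from the means of the two clusters after confining the support.

Using \eqref{eq:prawitz} with a cutoff determined by moments goes back to Prawitz~\cite{Prawitz1975}, and the method was refined by Shevtsova~\cite{Shevtsova2012}. Lemma~\ref{lem:modulus} is a variant of Prawitz's bound for characteristic functions~\cite{Prawitz1973}. Lemma~\ref{lem:replacement} is an estimate in Zolotarev's distance $\zeta_3$, obtained from its standard representation by truncated moments. The closest work we know is that of Mattner and Shevtsova~\cite{MattnerShevtsova2019}, who prove a sharp $\zeta_3$ comparison with the symmetric two-point law. Proposition~\ref{prop:expansion} is a form of the lattice Edgeworth expansion~\cite{Esseen1945}, and \eqref{eq:esseen-deficit} quantifies the two-point case of Esseen's moment inequality~\cite{Esseen1956}. All four statements are proved below.

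\section{Comparison with a two-point law}\label{sec:two-point}

Put $q=\EE X_+^2$ and $p=\EE X_-^2$. These numbers are positive and add up to one. Let
\[
 \PP\{Y=\sqrt{q/p}\,\}=p,\qquad \PP\{Y=-\sqrt{p/q}\,\}=q,\qquad g(t)=\EE e^{itY}.
\]
Then $\EE Y=0$ and $\EE Y^2=1$, and the atoms are $h=1/\sqrt{pq}\ge2$ apart. Write
\[
 \mu=\EE|Y|=2/h,\qquad \kappa=\EE Y^3=(q-p)h,\qquad \beta_Y=\EE|Y|^3=(p^2+q^2)h.
\]
From $p+q=1$ we get
\begin{equation}\label{eq:identities}
 h^2=\kappa^2+4,\qquad \beta_Y=h-\mu,\qquad \beta_Y^2=\kappa^2+\mu^2,\qquad Y^2=\kappa Y+1.
\end{equation}
Finally, set
\begin{equation}\label{eq:parameters}
 \delta=\beta-\beta_Y,\qquad \eta=\frac{h+\delta}2,\qquad T=\frac\pi\eta.
\end{equation}

The first lemma shows that $\delta$ controls the effect of replacing $X$ by $Y$ in any smooth test function.

\begin{lemma}\label{lem:replacement}
We have $\delta\ge0$. If $\psi\colon\R\to\C$ has a second derivative that is Lipschitz with constant $L$, then
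\[
 |\EE\psi(X)-\EE\psi(Y)|\le L\delta/6.
\]
In particular, $|f(t)-g(t)|\le\delta|t|^3/6$ for all real $t$.
\end{lemma}

\begin{proof}
\textbf{Compare the truncated second moments.}
Since $\EE X_+=\EE X_-$ and $X_+X_-=0$, the Cauchy--Schwarz inequality gives
\[
 \EE X_+=\EE(pX_++qX_-)\le\sqrt{p^2q+q^2p}=\sqrt{pq}.
\]
For $y\ge0$, a second application gives
\[
 \sqrt q\,\bigl(\EE(X-y)_+^2\bigr)^{1/2}\ge\EE[X_+(X-y)]\ge q-y\sqrt{pq}.
\]
Hence $\EE(X-y)_+^2\ge(\sqrt q-y\sqrt p)_+^2=\EE(Y-y)_+^2$. The same argument applies to $-X$ and $-Y$, so
\[
 D_\pm(y):=\EE(\pm X-y)_+^2-\EE(\pm Y-y)_+^2\ge0\qquad(y\ge0).
\]

\textbf{Apply Taylor's formula.}
Expand $\psi$ at zero to second order, with integral remainder. The first two moments of $X$ and $Y$ agree, so Fubini's theorem yields
\[
 \EE\psi(X)-\EE\psi(Y)=\frac12\int_0^\infty\bigl[\psi'''(y)D_+(y)-\psi'''(-y)D_-(y)\bigr]\,dy.
\]
For $\psi(x)=|x|^3$ this reads $\delta=3\int_0^\infty(D_++D_-)\,dy\ge0$. For general $\psi$, the right side therefore has modulus at most $(L/2)(\delta/3)$.
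\end{proof}

Since $\delta\ge0$ and $2\eta=\beta+\mu\le3$, we now have
\begin{equation}\label{eq:ranges}
 |\kappa|\le\beta_Y\le2,\qquad 2\le h\le2\eta\le3,\qquad 2<T\le\pi.
\end{equation}

We next bound both characteristic functions on all of $[0,T]$. The first entry of the maximum below will be used away from $T$, and the second near $T$.

\begin{lemma}\label{lem:modulus}
For $0\le u\le1$ and $s=1-u$,
\[
 \max\{|f(Tu)|,|g(Tu)|\}\le\exp\Bigl(-\tfrac12T^2s^2\max\{u^2,\,1-8s^2\}\Bigr).
\]
\end{lemma}

\begin{proof}
\textbf{Construct a convex minorant.}
The polynomial $m(s)=s^2+2s^3(1-s)^2$ is convex and increasing on $[0,1]$, because $m(0)=m'(0)=0$ and
\[
 \tfrac12m''(s)=s(4s-3)^2+(s+1)(2s-1)^2.
\]
Thus $v\mapsto m((1-v)_+)$ is convex and nonincreasing on $[0,\infty)$. For $0\le v\le1$, Euler's product gives
\[
 \frac{\sin\pi v}{\pi v}=(1-v)\prod_{j\ge1}\Bigl(1+\frac{v(1-v)}{j(j+1)}\Bigr)\ge(1-v)\bigl(1+v(1-v)\bigr).
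\]
Squaring shows that
\begin{equation}\label{eq:minorant}
 \Bigl(\frac{\sin\pi v}{\pi v}\Bigr)^2\ge m((1-v)_+)\qquad(v\ge0).
\end{equation}

\textbf{Symmetrize and use Jensen's inequality.}
Let $X,X',Y,Y'$ be independent, with primes denoting copies. Apply Lemma~\ref{lem:replacement} twice, to functions $x\mapsto|x-y|^3$, for which $L=6$. For $W=X-X'$ this gives
\[
 \EE|W|^3\le\EE|Y-X'|^3+\delta\le\EE|Y-Y'|^3+2\delta=2h+2\delta=4\eta.
\]
Let $\widehat\EE$ be expectation under the probability measure with density $W^2/2$. Put $t=Tu$ and $V=t|W|/(2\pi)$. Then $\widehat\EE V\le t\eta/\pi=u$. By \eqref{eq:minorant} and Jensen's inequality,
\[
 1-|f(t)|^2=2\,\EE\sin^2\frac{tW}2=t^2\,\widehat\EE\Bigl(\frac{\sin\pi V}{\pi V}\Bigr)^2
 \ge t^2m(s)=T^2s^2(u^2+2su^4).
\]
The last factor is at least $u^2$. It is also at least $(1-2s)+2s(1-4s)=1-8s^2$. The bound for $f$ follows from $1-x\le e^{-x}$. Taking $W=Y-Y'$ instead proves it for $g$.
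\end{proof}

\section{Smoothing at the matched cutoff}\label{sec:smoothing}

We apply \eqref{eq:prawitz} with the cutoff $T$ from \eqref{eq:parameters}. This reduces the problem to the following integral, which involves only the low frequencies of $Y$:
\[
 J(z)=-\frac1\pi\int_0^\tau\im\bigl[e^{-itz\sqrt n}\,k(t/T)\,g(t)^n\bigr]\frac{dt}t.
\]

Two bounds on $k$ are needed. The power series of $1-\pi u\cot\pi u$ starts at $u^2$, has nonnegative coefficients, and sums to one at $u=1/2$. Hence $|1-\pi u\cot\pi u|\le4|u|^2$ for complex $|u|\le1/2$. By \eqref{eq:kernel}, it follows that
\begin{align}
 |k(u)-1|&\le(1+|u|)(4|u|^2+\pi|u|)\le8|u|&&(u\in\C,\ |u|\le1/2),\label{eq:kernel-zero}\\
 \frac{|k(1-s)|}{\pi(1-s)}&=\Bigl|\frac{1-\pi s\cot\pi s}\pi-is\Bigr|\le s\sqrt{1+\frac{16s^2}{\pi^2}}\le s(1+s^2)&&(0<s\le1/2).\label{eq:kernel-one}
\end{align}
In particular, $|k|\le5$ on $[0,1)$.

\begin{proposition}\label{prop:smoothing}
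For every $z\in\R$,
\[
 \PP\{S_n\le z\sqrt n\}\le\frac12+J(z)+\frac{\phi_0\delta}3\,\eps+\frac{\eps^2}{T^2}+n^{-5/3}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:prawitz} with $S=S_n$ and $x=z\sqrt n$, and put $u_0=\tau/T<10^{-5}$.

\textbf{Replace $f$ by $g$ on $[0,\tau]$.}
On this interval $|k(t/T)|\le1.1$, and Lemma~\ref{lem:modulus} bounds $|f(t)|$ and $|g(t)|$ by $\exp(-(1-u_0)^2t^2/2)$. Together with Lemma~\ref{lem:replacement}, this gives
\[
 |f(t)^n-g(t)^n|\le n|f(t)-g(t)|\max\{|f(t)|,|g(t)|\}^{n-1}\le\frac{n\delta t^3}6e^{-0.45nt^2}.
\]
The replacement therefore costs at most
\[
 \frac{1.1\,n\delta}{6\pi}\int_0^\infty t^2e^{-0.45nt^2}\,dt=\frac{1.1}{0.9^{3/2}}\cdot\frac{\phi_0\delta}6\,\eps\le\frac{\phi_0\delta}3\,\eps.
\]

\textbf{Bound the integral over $[\tau,T]$.}
This part is at most $\int_{u_0}^1|k(u)|\,|f(Tu)|^n\,du/(\pi u)$. For $u_0\le u\le1-u_0$, we have $Tu(1-u)\ge\tau/2$ and $|k(u)|/(\pi u)\le5/\tau$. By Lemma~\ref{lem:modulus}, and since $n^{1/3}>10^5$, this range contributes at most
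\[
 5n^{1/3}\exp(-n^{1/3}/8)\le\tfrac38n^{-5/3}.
\]
On the remaining range put $s=1-u\le u_0$. By \eqref{eq:kernel-one} and Lemma~\ref{lem:modulus}, its contribution is at most
\[
 (1+u_0^2)\int_0^\infty s\,e^{-nT^2(1-8u_0^2)s^2/2}\,ds=\frac{1+u_0^2}{nT^2(1-8u_0^2)}
 \le\frac{1+10u_0^2}{nT^2}\le\frac{\eps^2}{T^2}+\tfrac58n^{-5/3}.
\]
The last step uses $T>2$. Adding the three estimates proves the proposition.
\end{proof}

\section{A third-order expansion}\label{sec:expansion}

It remains to evaluate $J$. Since $Y$ is bounded, the integrand is holomorphic in $\eps$ after rescaling. Cauchy's inequality then supplies all the error bounds at once.

\begin{proposition}\label{prop:expansion}
There are smooth real functions $I_1,I_2,I_3$ such that, for all $z\in\R$,
\begin{gather}
 \Bigl|\frac12+J(z)-\Phi(z)-\eps I_1(z)-\eps^2I_2(z)-\eps^3I_3(z)\Bigr|\le6\cdot10^4\,\eps^4,\label{eq:expansion}\\
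 |I_2(z)|\le36,\qquad|I_3(z)|\le430,\qquad\max\{|I_2''(z)|,|I_3'(z)|\}\le12000.\label{eq:coefficient-bounds}
\end{gather}
Moreover,
\begin{align}
 I_1(z)&=\phi(z)\Bigl(\eta+\frac\kappa6(1-z^2)\Bigr),\qquad I_2(0)=-\frac1{T^2},\label{eq:first-values}\\
 I_2'(0)&=-\phi_0\Bigl(\frac{3+\kappa^2}{12}+\frac{\eta\kappa}2+\frac{\eta^2}3\Bigr),\label{eq:second-value}\\
 I_3(0)&=-\phi_0\Bigl(\frac\kappa{120}+\frac{\kappa^3}{540}+\frac{\eta(3+\kappa^2)}{12}+\frac{\eta^2\kappa}6\Bigr).\label{eq:third-value}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Bound $\log g$ on a complex disc.}
Let $\zeta\in\C$ with $|\zeta|\le1/2$. By \eqref{eq:ranges}, $|\zeta Y|\le3/2$, so the exponential series gives
\[
 \Bigl|g(\zeta)-1+\frac{\zeta^2}2\Bigr|\le\frac{\beta_Y|\zeta|^3}6\sum_{j\ge0}\Bigl(\frac38\Bigr)^j\le0.6|\zeta|^3.
\]
Hence $|g(\zeta)-1|\le0.8|\zeta|^2\le0.2$, and $|\log g(\zeta)-(g(\zeta)-1)|\le|g(\zeta)-1|^2\le0.32|\zeta|^3$. Consequently,
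\[
 \log g(\zeta)=-\frac{\zeta^2}2+\zeta^3\Lambda(\zeta),
\]
where $\Lambda$ is holomorphic and $|\Lambda|\le1$ on $|\zeta|\le1/2$.

\textbf{Expand the integrand.}
For $t>0$, put $\rho=\rho(t)=\max(2t,t^3)$ and
\[
 \Psi_t(w)=k(wt/T)\exp\bigl(wt^3\Lambda(wt)\bigr)=\sum_{j\ge0}P_j(t)w^j\qquad(w\in\C,\ |w|\le1/\rho).
\]
On this disc $|wt/T|\le1/4$, so $|\Psi_t|\le3e<9$ by \eqref{eq:kernel-zero}. Cauchy's inequality gives $|P_j(t)|\le9\rho^j$.

The condition $\eps\rho(t)\le1$ is equivalent to $\eps t\le\tau$, and under it $k(\eps t/T)g(\eps t)^n=e^{-t^2/2}\Psi_t(\eps)$. Define $\Psi_t(\eps)=0$ when $\eps\rho(t)>1$. A change of variable then gives
\[
 J(z)=-\frac1\pi\int_0^\infty\im\bigl[e^{-itz}\Psi_t(\eps)\bigr]e^{-t^2/2}\frac{dt}t.
\]
We claim that, for every $t>0$,
\begin{equation}\label{eq:taylor}
 \Bigl|\Psi_t(\eps)-\sum_{j=0}^3P_j(t)\eps^j\Bigr|\le45(\eps\rho)^4.
\end{equation}
The function $\Psi_t(w)-\sum_{j\le3}P_j(t)w^j$ is bounded by $45$ on the disc and vanishes to order four at zero. Thus Schwarz's lemma gives \eqref{eq:taylor} when $\eps\rho\le1$. When $\eps\rho>1$, each of the four terms of the sum has modulus at most $9(\eps\rho)^4$, so \eqref{eq:taylor} holds as well.

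\textbf{Integrate the expansion.}
Define
\begin{equation}\label{eq:coefficients}
 I_j(z)=-\frac1\pi\int_0^\infty\im\bigl[e^{-itz}P_j(t)\bigr]e^{-t^2/2}\frac{dt}t.
\end{equation}
Since $P_0=1$, we have $I_0=\Phi-1/2$. Let $B_j=\int_0^\infty\rho^je^{-t^2/2}\,dt/t$. From $\rho^j\le(2t)^j+t^{3j}$ we obtain
\[
 B_2\le4+8=12,\qquad B_3\le(8+105)\sqrt{\pi/2}<142,\qquad B_4\le32+3840=3872.
\]
By \eqref{eq:taylor}, the left side of \eqref{eq:expansion} is at most $45B_4\eps^4/\pi<6\cdot10^4\eps^4$. Since $t\le\rho$, differentiating under the integral gives $|I_j^{(r)}|\le9B_{j+r}/\pi$ for $j\ge1$ and $r\ge0$. This proves \eqref{eq:coefficient-bounds}.

\textbf{Compute the coefficients.}
The relation $Y^2=\kappa Y+1$ gives $\EE Y^4=\kappa^2+1$ and $\EE Y^5=\kappa^3+2\kappa$. The fourth and fifth cumulants of $Y$ are therefore $\kappa_4=\kappa^2-2$ and $\kappa_5=\kappa^3-8\kappa$, and
\[
 \Lambda(\zeta)=-\frac{i\kappa}6+\frac{\kappa_4}{24}\zeta+\frac{i\kappa_5}{120}\zeta^2+O(\zeta^3).
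\]
Since $\pi/T=\eta$, the two factors of $\Psi_t$ are
\begin{align*}
 k(wt/T)&=1-i\eta t\,w+\Bigl(\frac i\pi-\frac13\Bigr)\eta^2t^2w^2+\frac{\eta^3t^3}{3\pi}w^3+O(w^4),\\
 \exp\bigl(wt^3\Lambda(wt)\bigr)&=1-\frac{i\kappa t^3}6w+a(t)w^2+ib(t)w^3+O(w^4),
\end{align*}
where
\[
 a(t)=\frac{\kappa_4t^4}{24}-\frac{\kappa^2t^6}{72},\qquad
 b(t)=\frac{\kappa_5t^5}{120}-\frac{\kappa\kappa_4t^7}{144}+\frac{\kappa^3t^9}{1296}.
\]
Multiplying them, we find
\begin{align*}
 P_1(t)&=-i\Bigl(\eta t+\frac{\kappa t^3}6\Bigr),\\
 P_2(t)&=a(t)-\frac{\eta\kappa t^4}6-\frac{\eta^2t^2}3+\frac{i\eta^2t^2}\pi,\\
 \im P_3(t)&=b(t)-\eta t\,a(t)+\frac{\eta^2\kappa t^5}{18}.
\end{align*}
By \eqref{eq:coefficients}, $I_1=\eta\phi-\kappa\phi''/6$ and $I_2(0)=-\eta^2/\pi^2$. This is \eqref{eq:first-values}.

Let $Z$ be standard normal. For an even polynomial $Q$ we have $\pi^{-1}\int_0^\infty Q(t)e^{-t^2/2}\,dt=\phi_0\EE Q(Z)$. Thus
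\[
 I_2'(0)=\phi_0\,\EE[\re P_2(Z)],\qquad I_3(0)=-\phi_0\,\EE[\im P_3(Z)/Z].
\]
The moments of $Z$ of orders $2,4,6,8$ are $1,3,15,105$, so
\[
 \EE a(Z)=\frac{\kappa_4}8-\frac{5\kappa^2}{24}=-\frac{3+\kappa^2}{12},\qquad
 \EE\frac{b(Z)}Z=\frac{\kappa_5}{40}-\frac{5\kappa\kappa_4}{48}+\frac{35\kappa^3}{432}=\frac\kappa{120}+\frac{\kappa^3}{540}.
\]
Substitution gives \eqref{eq:second-value} and \eqref{eq:third-value}.
\end{proof}

As a check, let $X=\pm1$ with equal probabilities. Then $\kappa=0$ and $\eta=1$, so $I_1(0)=\phi_0$ and $I_3(0)=-\phi_0/4$. This agrees with Stirling's formula, by which $\PP\{S_n\le0\}-1/2=\phi_0(\eps-\eps^3/4)+O(\eps^5)$ for even $n$.

\section{The first-order deficit and proof of the main theorem}\label{sec:completion}

We combine Propositions~\ref{prop:smoothing} and~\ref{prop:expansion}. The term $\eps^2/T^2$ in the first equals $-\eps^2I_2(0)$ in the second, which is the cancellation described in Section~\ref{sec:sketch}.

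\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:structural}, we may assume $\beta\le2$. It is enough to show that, for every $z\in\R$,
\[
 E(z):=\PP\{S_n\le z\sqrt n\}-\Phi(z)-\ce\beta\eps\le-0.01\,\eps^3.
\]
Indeed, the same statement for $-X$ at $-z$ bounds $\Phi(z)-\PP\{S_n<z\sqrt n\}$, and hence also $\Phi(z)-\PP\{S_n\le z\sqrt n\}$.

Since $\eps\le10^{-8}$, we have $n^{-5/3}+6\cdot10^4\eps^4\le(0.0022+0.0006)\eps^3$. The two propositions therefore give
\begin{equation}\label{eq:master}
 E(z)\le-\phi_0\Gamma\eps+\bigl(I_2(z)-I_2(0)\bigr)\eps^2+\bigl(I_3(z)+0.003\bigr)\eps^3,
\end{equation}
where
\[
 \Gamma=\frac{3+\sqrt{10}}6\beta-\frac\delta3-e^{-z^2/2}\Bigl(\eta+\frac\kappa6(1-z^2)\Bigr).
\]

\textbf{Split the deficit into three nonnegative parts.}
Using $3\beta=6\eta-3\mu$ and $\beta=\beta_Y+\delta$, write
\begin{equation}\label{eq:deficit}
 \Gamma=\frac{\sqrt{10}-2}6\,\delta+\frac{\sqrt{10}\,\beta_Y-3\mu-\kappa}6+G(z),
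\end{equation}
with
\[
 G(z)=\Bigl(\eta+\frac\kappa6\Bigr)(1-e^{-z^2/2})+\frac\kappa6z^2e^{-z^2/2}.
\]
The first part is at least $\delta/6$. For the second, \eqref{eq:identities} gives $10\beta_Y^2-(3\mu+\kappa)^2=(3\kappa-\mu)^2$. In particular, $|3\mu+\kappa|\le\sqrt{10}\,\beta_Y$. As $\beta_Y\le2$, it follows that
\begin{equation}\label{eq:esseen-deficit}
 \frac{\sqrt{10}\,\beta_Y-3\mu-\kappa}6\ge\frac{(3\kappa-\mu)^2}{12\sqrt{10}\,\beta_Y}\ge\frac{(3\kappa-\mu)^2}{80}.
\end{equation}
For the third, note that $\eta-|\kappa|/2\ge(h-\beta_Y)/2=1/h\ge1/3$. The inequality $z^2e^{-z^2/2}\le2(1-e^{-z^2/2})$ then gives both
\begin{equation}\label{eq:threshold-deficit}
 G(z)\ge\frac{1-e^{-z^2/2}}3\qquad\text{and}\qquad G(z)\ge\Bigl(\frac\eta2+\frac\kappa4\Bigr)z^2e^{-z^2/2}.
\end{equation}
We distinguish two cases, according to whether all of the following hold:
\begin{equation}\label{eq:near}
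 \delta\le0.01,\qquad|3\kappa-\mu|\le0.02,\qquad|z|\le0.1.
\end{equation}

\textbf{Suppose that one of the conditions fails.}
Then \eqref{eq:deficit}--\eqref{eq:threshold-deficit} give $\Gamma\ge5\cdot10^{-6}$. By \eqref{eq:master} and \eqref{eq:coefficient-bounds},
\[
 E(z)\le\bigl(-1.9\cdot10^{-6}+72\eps+431\eps^2\bigr)\eps\le-10^{-6}\eps\le-0.01\,\eps^3.
\]

\textbf{Suppose that all three conditions hold.}
Since $0<\mu\le1$, \eqref{eq:near} gives $|\kappa|\le0.34$. Hence $h=\sqrt{\kappa^2+4}\le2.03$ and $\mu=2/h\ge0.98$. This in turn forces $\kappa\ge0.32$ and $h\ge2.02$. Thus
\[
 0.32\le\kappa\le0.34,\qquad1.01\le\eta\le1.02.
\]
Inserting these ranges in \eqref{eq:threshold-deficit}, \eqref{eq:second-value} and \eqref{eq:third-value} yields
\[
 \Gamma\ge0.585\,e^{-0.005}z^2\ge0.582\,z^2,\qquad|I_2'(0)|\le0.78\,\phi_0,\qquad I_3(0)\le-0.31\,\phi_0.
\]
By Taylor's theorem and \eqref{eq:coefficient-bounds},
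\[
 I_2(z)-I_2(0)\le0.78\,\phi_0|z|+6000z^2,\qquad I_3(z)\le-0.31\,\phi_0+12000|z|.
\]
Substitute these bounds in \eqref{eq:master}. Since $12000\eps<0.001\phi_0$ and $0.003<0.01\phi_0$, we obtain
\[
 E(z)\le\phi_0\eps\bigl(-0.58\,z^2+0.79\,\eps|z|-0.3\,\eps^2\bigr)
 \le\phi_0\eps^3\Bigl(\frac{0.79^2}{4\cdot0.58}-0.3\Bigr)\le-0.03\,\phi_0\eps^3.
\]
As $0.03\,\phi_0>0.01$, the proof is complete.
\end{proof}

\end{document}
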